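\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\VCone}{VCone}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The dimensions of vertical curves]{The Hausdorff dimensions of vertical curves in the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli and Young showed that a connected vertical curve in the first Heisenberg group $\HH$ can have Hausdorff dimension smaller or larger than $2$. We study which dimensions occur.

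First, we prove that the dimensions of the connected $\lambda$--vertical curves in the Heisenberg groups $\HH_n$, $n\ge1$, are exactly the numbers strictly between $\pi/(\pi-\theta)$ and $\pi/\theta$, where $\theta=\arctan 4\lambda$.

Second, we prove that the dimensions of the connected vertical curves in $\HH$ form an open interval $(1,\alpha_*)$, where $2.51<\alpha_*<3$. For $1<\alpha\le\frac52$, the supremum of the $\lambda$ for which the dimension $\alpha$ occurs in $\HH$ is comparable to $(\alpha-1)^2/|\alpha-2|$. Consequently, the largest possible deviation from $2$ of the dimension of a transverse intersection of intrinsic $L$--Lipschitz graphs is of order $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH_n=\C^n\times\R$ be the $n$th Heisenberg group with the Kor\'anyi metric, and let $\HH=\HH_1$. Following Antonelli and Young \cite{AY1,AY2}, we call $E\subset\HH_n$ a \emph{$\lambda$--vertical curve} if $p^{-1}q$ belongs to
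\[
\VCone_\lambda=\{(w,z)\in\HH_n:|z|\ge\lambda|w|^2\}
\]
for all $p,q\in E$, and a \emph{vertical curve} if this holds for some $\lambda>0$. Transverse intersections of intrinsic Lipschitz (iLip) graphs in $\HH$ are vertical curves, and so, locally, are the regular fibers of $C^1_{\mathrm H}$ maps $\HH_n\to\R^{2n}$. Throughout the paper, connected curves are assumed to have more than one point.

Regular fibers have Hausdorff dimension $2$ \cite{Ko}. In contrast, for each $\lambda>0$, Antonelli and Young found connected $\lambda$--vertical curves in $\HH$ of dimension less than $2$ and of dimension greater than $2$ \cite[Theorem 1.4]{AY1}. The dimensions of their examples are within $\min\{10^{-4},\lambda^{-4}\}$ of $2$. In the other direction, a connected vertical curve in $\HH$ lies in an iLip graph, so its dimension is in $[1,3]$.

Our first result gives the exact range of dimensions for every $\lambda$ when $n$ is free.

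\begin{thm}\label{thm:all}
Let $\lambda>0$ and $\theta=\arctan 4\lambda$. A number $\alpha$ is the Hausdorff dimension of a connected $\lambda$--vertical curve in some $\HH_n$ if and only if
\[
\frac{\pi}{\pi-\theta}<\alpha<\frac{\pi}{\theta}.
\]
\end{thm}

For example, the range for $\lambda=\frac14$ is $(\frac43,4)$. Next, we fix $n=1$ and let $\lambda$ vary. One might expect every dimension in $(1,3)$ to occur. The lower endpoint is correct, but the upper one is not.

\begin{thm}\label{thm:range}
There is a number $\alpha_*$ with $2.51<\alpha_*<3$ such that the set of Hausdorff dimensions of connected vertical curves in $\HH$ is the open interval $(1,\alpha_*)$.
\end{thm}

We also determine, up to universal constants, how vertical a curve of given dimension in $\HH$ can be.

\begin{thm}\label{thm:order}
Let $\Lambda(\alpha)$ be the supremum of the $\lambda$ such that $\HH$ contains a connected $\lambda$--vertical curve of dimension $\alpha$. Then
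\[
\Lambda(\alpha)\approx\frac{(\alpha-1)^2}{|\alpha-2|}\qquad\text{for all }\alpha\in\left(1,\tfrac52\right]\setminus\{2\}.
\]
\end{thm}

Thus, for large $\lambda$, the dimensions in $\HH$ fill an interval of length comparable to $\lambda^{-1}$ on each side of $2$, and this order is optimal. For small $\lambda$, their infimum exceeds $1$ by an amount comparable to $\sqrt\lambda$. The first fact yields a sharp form of \cite[Corollary 1.5]{AY1}.

\begin{cor}\label{cor:graphs}
Let $W_1\neq W_2$ be two-dimensional vertical subgroups of $\HH$. There are $c,C>0$ such that the following holds for all sufficiently small $L$. If $\Gamma_1,\Gamma_2$ are entire $L$--iLip graphs over $W_1,W_2$, then $|\dim_H(\Gamma_1\cap\Gamma_2)-2|\le CL^2$. Every $\alpha$ with $|\alpha-2|\le cL^2$ is the dimension of such an intersection.
\end{cor}

We do not determine the value of $\alpha_*$ or the best constants in Theorem~\ref{thm:order}. Our proof that $\alpha_*<3$ uses compactness and gives no explicit gap.

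\subsection{Methods}
The squared Kor\'anyi distance is the modulus of a complex kernel $N$, and along a $\lambda$--vertical curve the argument of $N$ is at least $\theta$. The kernel $N$ is conditionally negative definite. We obtain the two bounds in Theorem~\ref{thm:all} by testing this property against the Hilbert matrix and against a one-sided Riesz kernel. The matching examples superpose helices at all scales, as in \cite{Ko,AY1}, with the scales shared among the $n$ complex coordinates. Near dimension $1$, the examples for Theorem~\ref{thm:order} are made by inserting small loops instead.

To prove that $\alpha_*<3$, we observe that no horizontal line meets the convex hulls of two disjoint subarcs of a vertical curve. From curves with dimension tending to $3$, we extract a limiting arc that meets every horizontal line through its own convex hull. We then show that such an arc cannot exist.

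\subsection{Structure}
Section~\ref{sec:prelim} contains preliminaries. We prove the bounds of Theorem~\ref{thm:all} in Section~\ref{sec:bounds}. In Section~\ref{sec:helices} we construct the helical examples and deduce Theorem~\ref{thm:all} and Corollary~\ref{cor:graphs}. Theorem~\ref{thm:order} is proved in Section~\ref{sec:one}, and Theorem~\ref{thm:range} in Section~\ref{sec:three}. Earlier work is discussed in Section~\ref{sec:previous}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The Heisenberg groups}
Let $\langle w,w'\rangle=\sum_k\overline{w_k}w'_k$ and $\omega=\im\langle\cdot,\cdot\rangle$. The group law is
\[
(w,z)(w',z')=\left(w+w',z+z'+\tfrac12\omega(w,w')\right),
\]
and the scalings are $\delta_r(w,z)=(rw,r^2z)$. We write $p=(w_p,z_p)$, and $w=x+iy$ when $n=1$. Lines, planes and convex hulls are those of $\R^{2n+1}$. They are preserved by left translations and scalings. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\approx B$ if $A\lesssim B\lesssim A$. Constants are universal unless a subscript or the text says otherwise.

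Given $\lambda$, we always let $\theta=\arctan4\lambda$, and we define
\begin{align*}
Z(p,q)&=z_{p^{-1}q}=z_q-z_p-\tfrac12\omega(w_p,w_q),\\
N(p,q)&=|w_q-w_p|^2+4iZ(p,q),\\
F(p,q)&=Z(p,q)-\lambda|w_q-w_p|^2.
\end{align*}
The Kor\'anyi distance is $d=|N|^{1/2}$, and
\begin{equation}\label{eq:Farg}
F=\frac{|N|\sin(\arg N-\theta)}{4\cos\theta}.
\end{equation}
The function $Z$ is antisymmetric and affine in each variable, and
\begin{equation}\label{eq:chen}
Z(p,r)=Z(p,q)+Z(q,r)+\tfrac12\omega(w_q-w_p,w_r-w_p).
\end{equation}
When $n=1$, the last term is the signed area of the triangle $w_pw_qw_r$. It follows from \eqref{eq:chen} that
\begin{equation}\label{eq:perturb}
|N(p,q)-N(p',q')|\lesssim e\cdot(d(p,q)+e),\qquad\text{where }e=d(p,p')+d(q,q').
\end{equation}
If $p_t=(1-t)p+tq$, then $Z(p_s,p_t)=(t-s)Z(p,q)$. The line through $p$ and $q$ is \emph{horizontal} if $Z(p,q)=0$. Otherwise it has dimension $2$.

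A Lipschitz curve $(w(t),z(t))$ is horizontal if $z'=\frac12\omega(w,w')$. Any $p$ and $q$ are joined by a horizontal curve of length $\lesssim d(p,q)$. When a curve $\gamma$ is understood, $Z(s,t)$ means $Z(\gamma(s),\gamma(t))$, and likewise for $N$ and $F$. On a horizontal curve,
\begin{equation}\label{eq:area}
Z(s,t)=\frac12\int_s^t\omega(w-w(s),\mathrm{d}w).
\end{equation}

\subsection{Chains and arcs}
A \emph{$\lambda$--chain} is a subset of $\HH_n$ with a total order such that $F(p,q)\ge0$, or equivalently $\arg N(p,q)\ge\theta$, whenever $p<q$. We will use the fact that a connected $\lambda$--vertical curve is homeomorphic to an interval and is a $\lambda$--chain for one of the two orders of that interval. See \cite[Proposition 1.1]{AY1} and, for $n>1$, \cite[Lemma 2.6]{AY2}. A compact connected $\lambda$--vertical curve is a \emph{$\lambda$--vertical arc}. Every connected $\lambda$--vertical curve is a countable union of such arcs.

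\begin{lemma}\label{lem:chains}
Let $X$ be a $\lambda$--chain.
\begin{enumerate}
\item If $p<q<r$ in $X$, then $d(p,q)+d(q,r)\lesssim_\lambda d(p,r)$.
\item Joining consecutive points of $X$ by segments produces a $\lambda$--chain.
\item If $X$ is an arc and $\cH^\alpha(X)=0$, then $X$ has finite partitions into subarcs $X_i$ with $\sum(\diam X_i)^\alpha$ arbitrarily small.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:chen}, $Z(p,q)+Z(q,r)\le Z(p,r)+\frac1{2\lambda}\sqrt{Z(p,q)Z(p,r)}$. This implies (1), since $d^2\approx_\lambda|Z|$ on $X$. Part (2) is clear for two points of the same segment, and it holds for other pairs because $F$ is concave in each variable. For (3), take a finite open cover with small sum and use (1) to replace each of its sets by a subarc.
\end{proof}

The next lemma is the reason that the inequalities in Theorem~\ref{thm:all} are strict.

\begin{lemma}\label{lem:rank}
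If $q_0,\dots,q_m\in\HH_n$ and $F(q_i,q_j)=0$ for all $i<j$, then $q_j\ne q_{j+1}$ for at most $2n+2$ values of $j$.
\end{lemma}
\begin{proof}
The function $F(p,q)$ is the sum of a function of $p$, a function of $q$, and a real bilinear form in $(w_p,w_q)$. Hence the matrix $(F(q_i,q_j))$ has rank at most $2n+2$. This matrix is strictly lower triangular, so its rank is at least the number of nonzero entries $F(q_{j+1},q_j)=-2\lambda|w_{q_{j+1}}-w_{q_j}|^2$. Such an entry vanishes only if $q_j=q_{j+1}$.
\end{proof}

\section{Bounds on the dimension of a vertical curve}\label{sec:bounds}

In this section, constants may depend on $n$ and $\lambda$. We prove the following.

\begin{prop}\label{prop:bounds}
There is an $\epsilon=\epsilon(n,\lambda)\in(0,1)$ such that every $\lambda$--vertical arc $E\subset\HH_n$ satisfies
\[
\frac{\pi}{\pi-\theta-\epsilon}\le\dim_HE\le\frac{\pi}{\theta+\epsilon}.
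\]
\end{prop}

\begin{proof}[Proof of the upper bound]
Suppose that $\diam E\le1$, and let $p_1<\dots<p_M$ be $r$--separated points of $E$. It suffices to show that $(\theta+\epsilon)\log M\le\pi\log\frac1{\epsilon r}$ when $r$ is small and $M\ge r^{-1}$. Let $N_{jk}=N(p_j,p_k)$. We first claim that, for some $\epsilon>0$,
\begin{equation}\label{eq:gain}
\sum_{j<k}\frac{\arg N_{jk}}{k-j}\ge(\theta+3\epsilon)M\log M.
\end{equation}
We have $\arg N_{jk}\ge\theta$ for $j<k$, and $M\log M-M\le\sum_{j<k}\frac1{k-j}\le M\log M$. We therefore need a definite gain for a definite proportion of the pairs.

Let $m=2n+3$. Let $D(j,k)$ be the larger of $r$ and $\diam\{p_i:j\le i\le\min(j+k,M)\}$, and set
\[
L(k)=\sum_{j=1}^M\log D(j,k),\qquad Y(j,k)=\sum_{l=0}^{m-1}\log\frac{D(j,mk)}{D(j+lk,k)}.
\]
Each term of $Y$ is nonnegative, and $\sum_{j=1}^MY(j,k)\le m(L(mk)-L(k))+m^2k\log\frac1r$. The function $L$ is nondecreasing, with total increase at most $M\log\frac1r$. Since $\sum_{i/m<k\le i}\frac1k\lesssim1$ for every $i$,
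\[
\sum_{k\le\sqrt M}\frac1k\sum_{j=1}^MY(j,k)\lesssim M\log\frac1r\le M\log M.
\]
Give weight $\frac1k$ to each progression $j,j+k,\dots,j+mk$ in $[1,M]$ with $k\le\sqrt M$. The total weight is $\approx M\log M$, so by Markov's inequality, progressions with $Y\lesssim1$ carry half of it. By Lemma~\ref{lem:chains}(1), any two consecutive points of such a progression are at distance $\approx D(j,mk)$. By scaling, compactness and Lemma~\ref{lem:rank}, some increasing pair in the progression has $F\gtrsim D(j,mk)^2$. By \eqref{eq:Farg}, this pair has $\arg N-\theta\gtrsim1$. Its weight in \eqref{eq:gain} is at least $\frac1{mk}$, and each pair belongs to at most $m^2$ progressions. This proves \eqref{eq:gain}.

Now write $N(p,q)=\overline{a(p)}+a(q)-2\langle w_p,w_q\rangle$, where $a(p)=|w_p|^2+4iz_p$. By the Schur product theorem, the matrix $(e^{-tN_{jk}})$ is positive semidefinite for all $t>0$. Hence so is
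\[
G_{jk}=\int_0^\infty e^{-tN_{jk}}\,\frac{e^{-t\epsilon r^2}-e^{-t/\epsilon}}{t}\ud t=\log(N_{jk}+\epsilon^{-1})-\log(N_{jk}+\epsilon r^2).
\]
Its diagonal entries equal $2\log\frac1{\epsilon r}$. If $j<k$, then $r^2\le|N_{jk}|\le1$ and $\operatorname{Re}N_{jk}\ge0$, so $-\im G_{jk}\ge\arg N_{jk}-2\epsilon$. Hilbert's inequality \cite{MV} states that $\bigl|\sum_{j\ne k}\overline{c_j}c_k/(k-j)\bigr|\le\pi\sum|c_j|^2$ for all complex $c_j$. Writing $G$ as a sum of positive rank-one matrices and using \eqref{eq:gain}, we get
\[
(\theta+\epsilon)M\log M\le\sum_{j<k}\frac{-\im G_{jk}}{k-j}\le\frac\pi2\operatorname{tr}G=\pi M\log\frac1{\epsilon r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix $\alpha_0\in(\frac\pi{\pi-\theta},2)$. It suffices to find $\epsilon>0$ such that $\pi-\frac\pi\alpha\ge\theta+\epsilon$ whenever $1<\alpha\le\alpha_0$ and $\cH^\alpha(E)=0$. Let $\nu=2/\alpha\in(1,2)$, and write
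\[
[f]=\iint_{s<t}\frac{f(s,t)}{(t-s)^{1+\nu}}\ud s\ud t.
\]

Scale $E$ so that its endpoints are at distance $1$. By Lemma~\ref{lem:chains}(3), there are points $p_0<\dots<p_M$ of $E$, including the endpoints, such that $T=\sum r_i^\alpha$ is as small as we like, where $r_i=d(p_{i-1},p_i)$. Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_M$ of lengths $r_i^\alpha$. Let $\beta\colon\R\to\HH_n$ be a horizontal curve that runs from $p_{i-1}$ to $p_i$ on $I_i$ with speed $\lesssim r_i/|I_i|$, and is constant on $I_0=(-\infty,0]$ and on $I_{M+1}=[T,\infty)$. We evaluate $N$ and $F$ along $\beta$. The energy $\cE=[\,|N|\,]$ is finite because $\beta$ is Lipschitz and $1<\nu<2$. The region $s<0$, $t>T$ shows that $\cE\gtrsim T^{1-\nu}$.

First, we bound the argument of $[N]$. Let $v=w'$ be the horizontal velocity of $\beta$. By \eqref{eq:area}, $N(s,t)=2\iint_{s<a<b<t}\langle v(a),v(b)\rangle\ud a\ud b$. Fubini's theorem and the formula for the Fourier transform of $x_+^{1-\nu}$ give
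\begin{align*}
[N]&=\frac2{\nu(\nu-1)}\iint_{a<b}\langle v(a),v(b)\rangle(b-a)^{1-\nu}\ud a\ud b\\
&=\frac{\Gamma(2-\nu)}{\pi\nu(\nu-1)}\int_\R|\hat v(\xi)|^2|\xi|^{\nu-2}e^{i\sgn(\xi)\pi(2-\nu)/2}\ud\xi.
\end{align*}
Since $\pi(2-\nu)/2=\pi-\frac\pi\alpha<\frac\pi2$, it follows that
\begin{equation}\label{eq:sector}
|\arg[N]|\le\pi-\frac\pi\alpha.
\end{equation}

Second, we show that the negative part $F_-$ of $F$ is negligible. For $s\in I_i$ and $t\in I_j$, let $e(s,t)=d(\beta(s),p_i)+d(\beta(t),p_{j-1})$ if $i<j$, and $e(s,t)=d(\beta(s),\beta(t))$ if $i=j$. The speed bound gives $[e^2]\lesssim_\alpha\sum r_i^2|I_i|^{1-\nu}=T$. Since $F(p_i,p_{j-1})\ge0$ for $i<j$, \eqref{eq:perturb} implies $F_-\lesssim e\,(|N|^{1/2}+e)$. By Cauchy--Schwarz, $[F_-]\lesssim_\alpha\sqrt{T\cE}+T$. Thus $[F_-]/\cE\to0$ as $T\to0$.

Third, we show that $[\,|F|\,]\gtrsim\cE$. For each $m$ there is a $C_m$ such that all $q_0,\dots,q_m\in\HH_n$ satisfy
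\[
d(q_0,q_m)^2\le(2n+3)^2\max_jd(q_j,q_{j+1})^2+C_m\sum_{i<j}|F(q_i,q_j)|.
\]
Indeed, a limit of counterexamples with $q_0=0$ and $d(q_0,q_m)=1$ would contradict Lemma~\ref{lem:rank}. Apply this to $q_j=\beta(s+j\tau)$ and integrate against $\tau^{-1-\nu}\ud s\ud\tau$. We get
\[
m^\nu\cE\le(2n+3)^2m\,\cE+C_mm^4\,[\,|F|\,].
\]
Choosing $m$ with $m^{2/\alpha_0-1}\ge2(2n+3)^2$ proves the claim, with a constant independent of $\alpha$.

For small $T$, we conclude that $[F]=[\,|F|\,]-2[F_-]\gtrsim\cE\ge|[N]|$. Since $F$ is a real linear function of $N$, \eqref{eq:Farg} also holds for $[F]$ and $[N]$. Hence $\arg[N]\ge\theta+\epsilon$, and \eqref{eq:sector} completes the proof.
\end{proof}

\section{Vertical curves with prescribed Hausdorff dimension}\label{sec:helices}

We call a map $\gamma$ from an interval to $\HH_n$ an \emph{$\alpha$--snowflake} if $d(\gamma(s),\gamma(t))/|t-s|^{1/\alpha}$ is bounded above and away from zero. Its image has dimension $\alpha$. In this section we prove the following.

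\begin{prop}\label{prop:helices}
Let $\alpha>1$ and $\alpha\ne2$.
\begin{enumerate}
\item If $4\lambda<|\tan\frac\pi\alpha|$ and $n$ is large, there is a $\lambda$--vertical $\alpha$--snowflake $\R\to\HH_n$.
\item If $\frac32\le\alpha\le2.51$, there is a $\lambda$--vertical $\alpha$--snowflake $\R\to\HH$ with $\lambda\gtrsim|\alpha-2|^{-1}$.
\end{enumerate}
\end{prop}

Let $\nu=2/\alpha$, $0<\rho<1$ and $b=\rho^{-\alpha}$. For a function $\phi$, let
\[
\Sigma_\phi(\tau)=\sum_{k\in\mathbb Z}\rho^{2k}\phi(b^k\tau).
\]
Then $\tau^{-\nu}\Sigma_\phi(\tau)$ is invariant under $\tau\mapsto b\tau$. Let $g(\xi)=2(1-\cos\xi)$ and, with $C$ a large universal constant, define
\[
\begin{array}{lllll}
f=\frac12\sin\xi,&f_1=|\sin\frac\xi2|,&g_1=4|\sin\frac\xi2|,&\kappa=\frac{2\rho}{1-\rho}&\text{if }\alpha>2,\\[4pt]
f=\frac12(\xi-\sin\xi),&f_1=Cf,&g_1=2\xi\min\{2,\xi\},&\kappa=\frac1{\rho b-1}&\text{if }\alpha<2.
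\end{array}
\]
For each $\phi\in\{f,f_1,g,g_1\}$, the function $\xi^{-\nu}\phi(\xi)$ decays like a power at $0$ and at $\infty$. In both cases, $\kappa\to0$ as $\rho\to0$.

\begin{lemma}\label{lem:series}
There is a curve $\gamma=(w,z)\colon\R\to\HH$ such that, for $\tau=t-s>0$,
\[
|Z(s,t)-\Sigma_f(\tau)|\le\kappa\Sigma_{f_1}(\tau),\qquad|w(t)-w(s)|^2\le\Sigma_g(\tau)+\kappa\Sigma_{g_1}(\tau).
\]
Moreover, $|w(t)-w(s)|^2\lesssim_\rho\tau^\nu$, uniformly for $\alpha\ge\frac32$.
\end{lemma}
\begin{proof}
Let $u_k(t)=\rho^ke^{-ib^kt}$ if $\alpha>2$, and $u_k(t)=\rho^ke^{ib^kt}$ if $\alpha<2$. Write $\xi_k=b^k\tau$, $\Delta_k=u_k(t)-u_k(s)$ and $m_k=\frac12(u_k(s)+u_k(t))$. Then $|\Delta_k|=2\rho^k|\sin\frac{\xi_k}2|\le\rho^k\min\{2,\xi_k\}$. We define curves $\gamma_K$ that project to $\sum_{|k|\le K}u_k$, and let $\gamma=\lim_K\gamma_K(0)^{-1}\gamma_K$. The limit exists because the series below converge absolutely.

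We have $w(t)-w(s)=\sum_k\Delta_k$, which gives the last assertion. Also,
\[
|w(t)-w(s)|^2\le\Sigma_g(\tau)+2\sum_{j<k}|\Delta_j||\Delta_k|.
\]
If $\alpha>2$, then $\sum_{k>j}|\Delta_k|\le\kappa\rho^j$. If $\alpha<2$, then $\sum_{j<k}|\Delta_j|\le\kappa\rho^k\xi_k$. In either case, the last term is at most $\kappa\Sigma_{g_1}(\tau)$.

If $\alpha>2$, let $\gamma_K=(u_{-K},0)\cdots(u_K,0)$. The group law gives
\[
Z(s,t)=\sum_k\tfrac12\rho^{2k}\sin\xi_k+\sum_{j<k}\omega(\Delta_j,m_k).
\]
Since $|m_k|\le\rho^k$, the second sum has modulus at most $\kappa\Sigma_{f_1}(\tau)$.

If $\alpha<2$, let $\gamma_K$ be horizontal. By \eqref{eq:area} and integration by parts,
\[
Z(s,t)=\sum_k\rho^{2k}f(\xi_k)+\sum_{j<k}B_{jk},\qquad B_{jk}=\int_s^t\omega(u_k-m_k,u_j').
\]
Clearly $|B_{jk}|\le2\rho^{j+k}\xi_j$. Writing $u_j'=u_j'(s)+O(\tau\|u_j''\|_\infty)$ and using the trapezoid rule, we also get
\[
|B_{jk}|\lesssim\tau^3\left(\|u_k''\|_\infty\|u_j'\|_\infty+\|u_k'\|_\infty\|u_j''\|_\infty\right)\lesssim\rho^{j+k}\xi_j\xi_k^2.
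\]
Hence, for fixed $k$, $\sum_{j<k}|B_{jk}|\lesssim\kappa\rho^{2k}\min\{\xi_k,\xi_k^3\}\approx\kappa\rho^{2k}f(\xi_k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:helices}(1)]
Let $\mathcal I(\phi)=\int_0^\infty\phi(\xi)\xi^{-1-\nu}\ud\xi$. The classical Mellin transforms of sine and cosine give
\[
\mathcal I(f)=\tfrac12\left|\Gamma(-\nu)\sin\tfrac\pi\alpha\right|,\qquad\mathcal I(g)=2\left|\Gamma(-\nu)\cos\tfrac\pi\alpha\right|.
\]
By hypothesis, $\mathcal I(f-\lambda g)>0$. Choose $\rho$ so small that $\phi=f-\lambda g-\kappa(f_1+\lambda g_1)$ satisfies $\mathcal I(\phi)>0$.

Let $\gamma$ be as in Lemma~\ref{lem:series}, and let $(w_l,z_l)(t)=\delta_{\rho^{l/n}}\gamma(b^{l/n}t)$. Consider the curve $(w_1,\dots,w_n,z_1+\dots+z_n)$ in $\HH_n$. Its functions $N$ and $F$ are the sums of those of the curves $(w_l,z_l)$. Hence $\tau^{-\nu}|N(s,t)|$ is bounded, and
\[
\tau^{-\nu}F(s,t)\ge\sum_{k\in\mathbb Z}(b^{k/n}\tau)^{-\nu}\phi(b^{k/n}\tau).
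\]
After multiplication by $\frac{\log b}n$, the right side is a Riemann sum for the continuous, exponentially decaying function $e^{-\nu x}\phi(e^x)$. It converges to $\mathcal I(\phi)$ as $n\to\infty$, uniformly in $\tau$. For large $n$, the function $\tau^{-\nu}F$ is therefore bounded below by a positive constant. So the curve is a $\lambda$--vertical $\alpha$--snowflake.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:helices}(2)]
By Lemma~\ref{lem:series}, it suffices to show that, for a universal choice of $\rho$,
\[
\Sigma_{f-\kappa f_1}(\tau)\gtrsim|\alpha-2|^{-1}\qquad\text{for }2\le\tau\le2b.
\]
If $\frac32\le\alpha<2$, then $\rho b\ge\rho^{-1/2}$, so we can fix $\rho$ with $C\kappa\le\frac12$. The left side is then $\gtrsim\sum_{k\ge0}\rho^{(2-\alpha)k}\gtrsim(2-\alpha)^{-1}$.

If $2<\alpha\le2.51$, take $\rho=\frac19$. Then $\kappa=\frac14$ and $b>81$, and $a=\rho^2b-1=9^{\alpha-2}-1$ satisfies $a\approx\alpha-2$ and $a<2.1$. With $x=\tau/2\in[1,b]$, we must bound
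\[
\sum_{k\in\mathbb Z}81^{-k}\psi(b^kx),\qquad\text{where }\psi(u)=\tfrac12\sin2u-\tfrac14|\sin u|.
\]
For $u\ge0$ we have
\[
\psi(u)\ge\tfrac34u-\tfrac23u^3,\qquad\psi(u)\ge-\tfrac34,\qquad\psi(u)\ge-\tfrac u3.
\]
The last bound is clear for $u\le\frac\pi2$. For $u=\frac\pi2+v$, it follows from
\[
\max_{v\ge0}\left(\tfrac12\sin2v-\tfrac v3\right)=\tfrac{\sqrt2}3-\tfrac16\arccos\tfrac13<0.27<\tfrac\pi6-\tfrac14.
\]
The terms with $k\ge1$ sum to at least $-0.01$. The terms with $k\le-1$ sum to at least $h(x)/a$, where $h(x)=x(\frac34-\frac23x^2b^{-2})$. If $x\le8$, then $h(x)\ge0.74x$, so the whole sum is at least $0.74x/a-0.35x\ge0.005/a$. If $8\le x\le b$, then $h(x)\ge5$ by concavity, so the sum is at least $5/a-0.76\ge3/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Necessity follows from Proposition~\ref{prop:bounds}, since $\epsilon$ does not depend on the arc. For $\alpha\neq2$, the condition $\theta<\frac\pi\alpha<\pi-\theta$ implies $4\lambda<|\tan\frac\pi\alpha|$, so Proposition~\ref{prop:helices}(1) applies. For $\alpha=2$, take the center.
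\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Recall from \cite{AY1} that a set is an $L$--iLip graph over $W$ if, for any two of its points, $w_q-w_p$ is within $L\,d(p,q)$ of the line $w(W)$. It is entire if it meets every left coset of the horizontal subgroup orthogonal to $W$. Every $L$--iLip graph is contained in an entire one \cite[Theorem 27]{NY}. For small $L$, the set $\Gamma_1\cap\Gamma_2$ is a nonempty connected vertical curve without endpoints \cite[Lemma 4.1]{AY1}.

On $\Gamma_1\cap\Gamma_2$ we have $|w_q-w_p|\lesssim_{W_1,W_2}L\,d(p,q)$, so this curve is $\lambda$--vertical with $\lambda\gtrsim_{W_1,W_2}L^{-2}$. Theorem~\ref{thm:all} gives the first claim. Conversely, let $0<|\alpha-2|\le cL^2$ with $c$ small. The curve $E$ of Proposition~\ref{prop:helices}(2) satisfies $|w_q-w_p|\le L\,d(p,q)$, so it lies in entire $L$--iLip graphs $\Gamma_1,\Gamma_2$ over $W_1,W_2$. Since $E$ is closed and connected and has no endpoints, $E=\Gamma_1\cap\Gamma_2$. For $\alpha=2$, take $\Gamma_i=W_i$.
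\end{proof}

\section{Vertical curves with dimension close to one}\label{sec:one}

From now on, $n=1$. We need two more propositions to prove Theorem~\ref{thm:order}.

\begin{prop}\label{prop:loops}
For $1<\alpha\le\frac32$, there is a $\lambda$--vertical $\alpha$--snowflake $[0,1]\to\HH$ with $\lambda\gtrsim(\alpha-1)^2$.
\end{prop}

\begin{prop}\label{prop:sqrt}
If $\lambda\le1$, then every $\lambda$--vertical arc $E\subset\HH$ satisfies $\dim_HE-1\gtrsim\sqrt\lambda$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Propositions~\ref{prop:helices}(2) and~\ref{prop:loops} give the lower bound. Proposition~\ref{prop:sqrt} gives $\min\{1,\Lambda(\alpha)\}\lesssim(\alpha-1)^2$, which is the upper bound for $\alpha$ near $1$. For the remaining $\alpha$, use the bound $\Lambda(\alpha)\le\frac14|\tan\frac\pi\alpha|$ from Theorem~\ref{thm:all}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loops}]
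Define $\eta$ by $2^{1-\alpha}+3\eta^\alpha=1$. Then $\eta\gtrsim\alpha-1$, and $\eta\le\frac14$ because $\alpha\le\log_23$. Consider the path in $\C$ with vertices
\[
v_0=-\tfrac12,\quad v_1=0,\quad v_2=\eta e^{i\pi/3},\quad v_3=\eta e^{2i\pi/3},\quad v_4=0,\quad v_5=\tfrac12.
\]
It loops once counterclockwise around the equilateral triangle $\Delta=v_1v_2v_3$. Let $f_j$ be the orientation-preserving similarity that sends $(v_0,v_5)$ to $(v_{j-1},v_j)$, and let $r_j$ be its ratio, so that $\sum r_j^\alpha=1$. Let $T$ be the triangle in the upper half-plane with base $v_0v_5$ and base angles $\frac\pi6$, and let $T_j=f_j(T)$. The triangles $T_2,T_3,T_4$ tile $\Delta$. All five $T_j$ lie in $T$, since $\eta\le\frac14$.

Divide $[0,1]$ into five intervals of lengths $r_j^\alpha$, and iterate. We call the resulting intervals \emph{basic}, and we write $r_J=|J|^{1/\alpha}$. Let $w\colon[0,1]\to T$ be the self-similar curve that traces $f_j\circ w$ on the $j$th interval.

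Let $s<t$ be endpoints of basic intervals. Decompose $[s,t]$ into maximal basic intervals $J$, and let $R=\max r_J$. We claim that $\sum r_J\lesssim R$. At most five of the $J$ are children of the smallest basic interval containing $[s,t]$. The parents of the others form two nested sequences. Each such parent $J'$ has its first or last child in the decomposition, so $r_{J'}\le2R$. The claim follows by summing geometric series. Consequently,
\[
|w(t)-w(s)|\lesssim R\approx(t-s)^{1/\alpha}.
\]
Thus $w$ is H\"older with exponent $\frac1\alpha>\frac12$. By \cite{Y}, the integral \eqref{eq:area} exists and is $O((t-s)^{2/\alpha})$. It satisfies \eqref{eq:chen}, so it is the function $Z$ of the curve $(w(t),Z(0,t))$. Let $A=Z(0,1)$. Across a basic interval $J$, the value of $Z$ is $Ar_J^2$. By \eqref{eq:chen}, $A=A\sum r_j^2+|\Delta|$, so $A\ge|\Delta|\approx\eta^2$.

It remains to show that $Z(s,t)\ge A\sum r_J^2$, because then $Z(s,t)\ge AR^2$, and the proposition follows by continuity. We use induction on the generation of $s$ and $t$. If they lie in the same first-generation interval, we rescale. Otherwise they lie in the $i$th and $j$th ones, with $i<j$. Cut $[s,t]$ at the first-generation endpoints. By \eqref{eq:chen}, $Z(s,t)$ is the sum of the values of $Z$ on the pieces, plus the signed area of the closed polygon $a,v_i,\dots,v_{j-1},a'$, where $a=w(s)\in T_i$ and $a'=w(t)\in T_j$. It suffices to check that this area is nonnegative. Reflecting in the imaginary axis and reversing time leaves three cases.

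If $i=1$, then $\arg a\in[\frac{5\pi}6,\pi]$ and $\arg a'\in[0,\frac{2\pi}3]$, so $\omega(a',a)\ge0$. For $j=2,3,4,5$, twice the area is $\omega(a',a)$ plus, respectively,
\[
0,\qquad\omega(v_2,a'),\qquad\omega(v_2-a',v_3),\qquad2|\Delta|.
\]
The two middle terms are nonnegative because $a'\in\Delta$.

If $(i,j)=(2,3)$, twice the area is $\omega(v_2-a,a'-v_2)$. This is nonnegative because the two vectors have arguments in $[\frac\pi6,\frac\pi3]$ and $[\pi,\frac{7\pi}6]$.

If $(i,j)=(2,4)$, twice the area is $\omega(v_3-a,a'-v_2)$. This is nonnegative because the two vectors have arguments in $[\frac{2\pi}3,\pi]$ and $[\pi,\frac{4\pi}3]$.
\end{proof}

Proposition~\ref{prop:sqrt} rests on the following lemma.

\begin{lemma}\label{lem:long}
Let $\lambda\le1$. Every $\lambda$--vertical arc $E\subset\HH$ contains points $p_0<\dots<p_m$ with $\log m\lesssim\lambda^{-1/2}$ and $\sum d(p_{i-1},p_i)\ge4\diam E$.
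\end{lemma}
\begin{proof}
Let $D=\diam E$. Suppose first that $\diam w(E)\le D/20$. Then there are $p<q$ in $E$ with $Z(p,q)\ge D^2/5$. For $0\le i\le50$, let $p_i$ be the first point $\ge p$ with $Z(p,p_i)=iD^2/250$. By \eqref{eq:chen}, $Z(p_{i-1},p_i)\ge D^2/400$. Hence $d(p_{i-1},p_i)\ge D/10$, and we are done.

Now suppose that $\diam w(E)>D/20$. Let $\ell=\lceil C_0\lambda^{-1/2}\rceil$, with $C_0$ to be chosen, and let $R=64^\ell$. After a similarity, $D\le60R$ and there are $p_0<\dots<p_{3R}$ in $E$ with $x(p_i)=i-R$. Let $\mu_i=Z(p_{i-1},p_i)$. We will show that, if $C_0$ is large,
\begin{equation}\label{eq:sqrtsum}
\sum_i\sqrt{\mu_i}\gtrsim\sqrt\lambda\,\ell R,
\end{equation}
with a constant independent of $C_0$. This implies the lemma.

The polygon through the $p_i$ is a $\lambda$--chain $(x,y(x),z(x))$, $-R\le x\le2R$. Let $\mu$ be the measure with density $\mu_i$ on the $i$th unit interval, and let $Z_\tau(x)=Z(x-\tau,x+\tau)$. By \eqref{eq:chen}, $Z(s,t)$ is $\mu([s,t])$ plus the signed area between the graph of $y$ and its chord. That is,
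\[
Z_\tau=\chi_\tau*\mu+\phi_\tau*y'',\qquad\text{where }\chi_\tau=\mathbf 1_{[-\tau,\tau]},\quad\phi_\tau(x)=\tfrac12(\tau^2-x^2)_+.
\]
Convolutions commute and $\mu\ge0$, so we can eliminate $y$:
\begin{equation}\label{eq:commute}
\phi_L*Z_\tau\le\phi_\tau*Z_L+\phi_L*\chi_\tau*\mu.
\end{equation}

For a $64$--adic interval $J\subset[0,R]$, let $W(J)=|J|^{-3}\int_JZ_{|J|}$. Then $W(J)\ge\lambda$ and $W([0,R])\lesssim1$. Take $L=|J|$ and $\tau=L/64$, and average \eqref{eq:commute} over the middle third of $J$. This only involves the concentric interval $3J$, and it gives
\[
\frac{L^2}4\int_JZ_\tau\le\frac{2\tau^3}L\int_JZ_L+L^2\tau\,\mu(3J).
\]
In other words, the mean of $W$ over the children of $J$ is at most $\frac18W(J)+256\,\mu(3J)/|J|^2$. Let $U_k=\sum_{|J|=64^k}|J|\,W(J)^{1/3}$. By concavity of the cube root,
\[
U_{k-1}\le\tfrac12U_k+7\sum_{|J|=64^k}\bigl(|J|\,\mu(3J)\bigr)^{1/3}.
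\]
We have $U_k\ge\lambda^{1/3}R$ and $U_\ell\lesssim R$. Summing over $1\le k\le\ell$ gives
\begin{equation}\label{eq:cuberoot}
\lambda^{1/3}\ell R\lesssim R+\sum_{64\le|J|\le R}\bigl(|J|\,\mu(3J)\bigr)^{1/3}.
\end{equation}
Let $\eta>0$. Call a unit interval of $3J$ small if $\sqrt{\mu_i}\le\eta|J|$, and large otherwise. Since $u^{1/3}\le1+u$,
\[
\bigl(|J|\,\mu(3J)\bigr)^{1/3}\le\eta^{2/3}|J|+\sum_{\text{small}}\frac{\mu_i}{\eta^{4/3}|J|}+\sum_{\text{large}}(|J|\mu_i)^{1/3}.
\]
Each $i$ occurs for at most three $J$ of each length. Summing geometric series, we find that the right side of \eqref{eq:cuberoot} is $\lesssim R+\eta^{2/3}\ell R+\eta^{-1/3}\sum\sqrt{\mu_i}$. If $\eta$ is a small multiple of $\sqrt\lambda$ and $C_0$ is large, the first two terms are absorbed by the left side. This proves \eqref{eq:sqrtsum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sqrt}]
Suppose that $\diam E=1$. Let $M$ be the upper bound for $m$ in Lemma~\ref{lem:long}, and let $\alpha=1+\log2/\log M$. By H\"older's inequality, every subarc $I$ contains at most $M$ non-overlapping subarcs $J$ with
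\[
\sum(\diam J)^\alpha\ge M^{1-\alpha}(4\diam I)^\alpha\ge2(\diam I)^\alpha.
\]
Iterating produces a tree of subarcs. Give $E$ mass $1$, and divide the mass of each arc among its children $J$ in proportion to $(\diam J)^\alpha$. An arc $J$ of generation $k$ then has mass at most $2^{-k}(\diam J)^\alpha$.

Let $\{E_i\}$ be a finite partition of $E$ into subarcs. The arcs of generation $k$ that lie in no $E_i$ have total mass $O(2^{-k})$. Among the maximal tree arcs in $E_i$, at most $2M$ belong to each generation, so their total mass is at most $4M(\diam E_i)^\alpha$. Hence $\sum(\diam E_i)^\alpha\ge\frac1{4M}$. By Lemma~\ref{lem:chains}(3), $\dim_HE\ge\alpha$.
\end{proof}

\section{The range of dimensions in the first Heisenberg group}\label{sec:three}

For subsets of $\HH$, write $K\preceq K'$ if $Z\ge0$ on $K\times K'$. A sequence of sets $K_i$ is \emph{ordered} if $K_i\preceq K_j$ for all $i<j$. This property passes to convex hulls. The main step toward Theorem~\ref{thm:range} is the following estimate, which does not involve $\lambda$.

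\begin{prop}\label{prop:balls}
There is an $\epsilon_0>0$ such that every ordered sequence $B_1,\dots,B_M$ of closed unit balls in $\HH$ satisfies $M\lesssim\left(\diam\bigcup B_i\right)^{3-\epsilon_0}$.
\end{prop}

\subsection{Horizontal lines and convex sets}
For a unit vector $e\in\R^2$, the horizontal lines with direction $e$ are the integral curves of the divergence-free left-invariant field $X_e=(e,\frac12\omega(w,e))$. For a compact set $K$, let $A_K(e)$ be the area of its projection along these lines to the plane $\{w\perp e\}$. Then
\[
P(K)=\int_{S^1}A_K(e)\ud e
\]
is the measure of the set of horizontal lines that meet $K$. It is left-invariant, homogeneous of degree $3$, and upper semicontinuous under Hausdorff convergence.

If $K$ is convex, the area formula gives $A_K(e)=\frac12\int_{\partial K}|X_e\cdot\mathbf n|$, where $\mathbf n$ is the Euclidean normal and a planar set is counted twice. Thus $A_K$ extends to a seminorm on $\R^2$, and $P(K)=0$ only if $K$ lies in a line. A \emph{body} is a compact convex set with nonempty interior. By the area formula again, almost every horizontal line that meets a body meets its interior. So $P$ is continuous at bodies.

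The group $\mathrm{SL}_2(\R)$ acts on $\HH$ by $g(w,z)=(gw,z)$. This action preserves $Z$, and $A_{gK}=A_K\circ g^{-1}$. For compact convex $K$, we define three invariants of the action:
\[
V(K)=\inf_{g\in\mathrm{SL}_2(\R)}P(gK),\qquad h(K)=\max_{K\times K}Z,\qquad\sigma(K)=\operatorname{area}w(K).
\]
The function $V$ is upper semicontinuous. If $K\preceq K'$, then no horizontal line meets one of these sets and the interior of the other, since $Z$ is affine and nonconstant in each variable. Hence any ordered sequence of bodies $K_i\subset K$ satisfies
\begin{equation}\label{eq:super}
\sum P(K_i)=P\left(\bigcup K_i\right)\le P(K),\qquad\sum V(K_i)\le V(K).
\end{equation}

\begin{lemma}\label{lem:shape}
Let $K$ be compact and convex.
\begin{enumerate}
\item $\sigma(K)^{3/2}\lesssim V(K)\lesssim h(K)^{3/2}$.
\item If $K$ is a body and $P(K)\le2V(K)$, then $(\diam K)^2\lesssim h(K)$.
\item If $K_1\preceq K_2$ are compact convex subsets of $K$, then $h(K_1)+h(K_2)\le h(K)+2\sigma(K)$.
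\end{enumerate}
\end{lemma}
\begin{proof}
Translate and rotate so that $0\in K$ and a diameter of $w(K)$ is parallel to $e_1$. Let $a$ be its length, and let $b$ be the width of $w(K)$ in the direction $e_2$. Then $\sigma\approx ab$ and
\[
K\subset\{|x|\le a,\ |y|\le b,\ |z|\le h\}.
\]
Moreover, $K$ contains a triangle $T$ whose projection has diameter $a$ and area at least $ab/4$. By \eqref{eq:chen}, $ab\lesssim h$. Applying diagonal matrices gives $V\lesssim h^{3/2}$. If $b>0$, some left translate $T'$ of $T$ lies in $\{z=0\}$, so
\[
P(K)\ge P(T')=2\int_{T'}|w|\gtrsim a^2b\gtrsim\sigma^{3/2}.
\]
The same holds for every $gK$, which proves (1).

The horizontal lines with direction $e_1$ are the level sets of $(y,z+\frac{xy}2)$, so $A_K(e_1)\lesssim bh$. Since $A_K$ is a seminorm, $A_K(e_2)\lesssim P$, and diagonal matrices give $V^2\lesssim A_K(e_1)A_K(e_2)$. Under the hypothesis of (2), we get $a^2b\lesssim P\lesssim A_K(e_1)\lesssim bh$. Thus $a^2\lesssim h$, which proves (2).

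For (3), let $p,p'\in K_1$ and $q,q'\in K_2$. By \eqref{eq:chen}, $Z(p,q')\ge Z(p,p')+Z(p',q)+Z(q,q')-2\sigma(K)$, and $Z(p',q)\ge0$.
\end{proof}

The next lemma rules out the limit of a sequence of counterexamples to Proposition~\ref{prop:balls}.

\begin{lemma}\label{lem:rigid}
There is no injective continuous map $\gamma\colon[0,1]\to\HH$, with image $E$, such that:
\begin{enumerate}
\item $Z(\gamma(s),\gamma(t))\ge0$ for all $s<t$;
\item $E$ is not contained in a plane, and each subarc contained in a plane is a segment;
\item every horizontal line that meets the interior of $\conv E$ meets $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\gamma$ exists, and let $E'$ be a subarc that is not a segment. Then $\conv E'$ is a body. A horizontal line through its interior meets $E$, and by (1) it misses $E\setminus E'$. Taking limits of lines, we see that
\begin{equation}\label{eq:noloss}
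\text{every horizontal line that meets $\conv E'$ meets $E'$.}
\end{equation}

We first find a plane that meets a subarc in exactly three points. Almost every linear function $\ell$ on $\R^3$ has a unique maximum point and a unique minimum point on $\gamma(J)$ for every closed rational interval $J$. For such $\ell$, all local extrema of $f=\ell\circ\gamma$ are strict. Let $U$ be the open set of times $t$ such that $f(t)$ is interior to both $f([0,t])$ and $f([t,1])$. Outside $U$, the function $f$ agrees with one of four monotone functions, namely its running maxima and minima from either end. If $f$ has no local extremum in $U$, then it is monotone on each component of $U$. In that case, $[0,1]$ is a countable union of sets on which $f$ is monotone. If this happened for three independent $\ell$, then $E$ would have $\sigma$--finite Euclidean length. This would give $P(E)=0$, contrary to (3).

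So we can choose $\ell$ such that $f$ has a strict local extremum $t_2\in U$. Let $t_1<t_2<t_3$ be the nearest times at which $f$ takes the same value, and let $u_i=\gamma(t_i)$. The plane $\Pi=\{\ell=f(t_2)\}$ meets $E'=\gamma([t_1,t_3])$ exactly in $u_1,u_2,u_3$.

Every point of $\Pi$ lies on a horizontal line contained in $\Pi$. Take such a line through the midpoint of $u_1u_2$. By \eqref{eq:noloss} for $\gamma([t_1,t_2])$, it contains $u_1$ or $u_2$, and hence both. Thus $Z(u_1,u_2)=0$, and likewise $Z(u_2,u_3)=0$. The plane $\{Z(u_2,\cdot)=0\}$ differs from $\Pi$, by (1) and because $t_2$ is a strict extremum. Therefore $u_1,u_2,u_3$ lie on one horizontal line.

After an isometry, this line is the $y$--axis, and $u_i=(0,y_i,0)$ with $y_1=0$. Then $Z(u_i,q)=z_q+\frac12y_ix_q$. Let $p$ be an interior point of $\conv\gamma([t_2,t_3])$, so that $Z(u_2,p)>0>Z(u_3,p)$. For $c\in\R$, consider the symmetric function
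\[
Q(y,y')=z_p+\tfrac12x_p(y+y')+\tfrac12c\,yy'.
\]
We have $Q(y_1,y_i)=Z(u_i,p)$. Since $y_2y_3\ne0$, we can choose $c$ so that
\begin{equation}\label{eq:signs}
Q(y_1,y_2)>0,\qquad Q(y_2,y_3)>0,\qquad Q(y_3,y_1)<0.
\end{equation}
For $0<\epsilon<1$, the Euclidean multiple $\epsilon p$ lies in $\conv E'$. By \eqref{eq:noloss}, the horizontal line $q_\epsilon(s)=(\epsilon p)\cdot(\epsilon cs,s,0)$ meets $E'$, say at $s=s_\epsilon$. For bounded $s$,
\[
Z(u_i,q_\epsilon(s))=\epsilon\,Q(s,y_i)+O(\epsilon^2).
\]
Along a sequence $\epsilon\to0$, the points $q_\epsilon(s_\epsilon)$ converge to a point of $E'$ on the $y$--axis. This point is some $u_k$, and $s_\epsilon\to y_k$. If $k=1$ or $2$, the points eventually precede $u_{k+1}$, so (1) gives $Q(y_k,y_{k+1})\le0$. If $k=3$, they eventually follow $u_1$, so $Q(y_3,y_1)\ge0$. Each case contradicts \eqref{eq:signs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balls}]
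Suppose that the proposition is false. We first select good counterexamples. For small $\kappa>0$, let $\Phi=V^{1-\kappa}h^{3\kappa/2}$. Then $\Phi(K)\lesssim(\diam K)^3$. Hence the ratio $\Phi(K)/M^{1+\kappa/8}$, where $K=\conv\bigcup B_i$, takes arbitrarily small values. Replace a sequence with small ratio by its block of consecutive balls with the least ratio. Since $\Phi\gtrsim1$ on every block, the new $M$ can be taken as large as we like. The hull $K'$ of any block of $M'$ balls now satisfies
\begin{equation}\label{eq:minimal}
\Phi(K')\ge(M'/M)^{1+\kappa/8}\,\Phi(K).
\end{equation}
Since $h(K')\le h(K)$, this implies
\begin{equation}\label{eq:Vlower}
V(K')\ge(M'/M)^{(1+\kappa/8)/(1-\kappa)}\,V(K).
\end{equation}

Let $K_1,K_2$ be the hulls of the two halves of the sequence. For large $M$, \eqref{eq:minimal} gives $\Phi(K_i)\ge2^{-1-\kappa/4}\Phi(K)$. By \eqref{eq:super}, $\sqrt{V(K_1)V(K_2)}\le\frac12V(K)$. Hence $\sqrt{h(K_1)h(K_2)}\ge2^{-5/6}h(K)$, and Lemma~\ref{lem:shape}(3) gives $2\sigma(K)\ge(2^{1/6}-1)h(K)$.

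Apply a translation, a scaling and an element of $\mathrm{SL}_2(\R)$ so that $0\in K$, $h(K)=1$ and $P(K)\le(1+\kappa)V(K)$. We still call the images of the balls $B_i$. By Lemma~\ref{lem:shape}, $\diam K\lesssim1$ and $V(K)\approx1$.

Next we pass to a limit. For each closed rational interval $I=[s,t]\subset[0,1]$ with $s<t$, consider the hull of the $B_i$ with $s<i/M\le t$. Let $\kappa\to0$ and $M\to\infty$. Along a subsequence, these hulls converge to compact convex sets $K_I$, and $V(K)$ and $P(K)$ converge to the same $v>0$. If $I$ is partitioned into rational intervals $J$, then the $K_J$ are ordered and $K_I=\conv\bigcup K_J$. By \eqref{eq:Vlower} and upper semicontinuity, $V(K_I)\ge|I|v$.

We claim that every $K_I$ is a body. By Lemma~\ref{lem:shape}(1), $\sum h(K_J)\gtrsim\sum(|J|v)^{2/3}$, which is unbounded over partitions of $I$. If $K_I$ lies in a vertical plane, then $Z$ is additive on it, so $\sum h(K_J)\le h(K_I)$. If it lies in another plane, translate that plane to $\{z=0\}$, where $Z=-\frac12\omega$. Then $h(K_J)$ is the area of a triangle with one vertex at $0$ and two in $K_J$. These triangles are ordered, so their interiors in the plane are disjoint, and $\sum h(K_J)$ is again bounded. This proves the claim.

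By continuity, $P(K_{[0,1]})=v$. Now \eqref{eq:super} forces
\begin{equation}\label{eq:equal}
P(K_I)=V(K_I)=|I|v\qquad\text{for all }I.
\end{equation}
Thus, for any partition of $[0,1]$, almost every horizontal line through the interior of $K_{[0,1]}$ meets $\bigcup K_J$. Since this union is compact, every such line does.

Finally, we construct an arc. Let $K_t$ be the intersection of the $K_I$ over the neighborhoods $I$ of $t$ in $[0,1]$, and let $E=\bigcup_tK_t$. The sets $K_t$ are nonempty and convex, and $t\mapsto K_t$ has closed graph. So $E$ is compact and connected. Taking finer and finer partitions shows that $K_I\subset\conv\bigcup_{t\in I}K_t$, and that $E$ satisfies condition (3) of Lemma~\ref{lem:rigid}.

If $s<t$, then $K_s\preceq K_t$. These sets are disjoint, since a common point $p$ would force $K_I\subset\{Z(p,\cdot)=0\}$ for $I\subset(s,t)$. By \eqref{eq:equal}, $P(K_t)=0$. By \eqref{eq:equal} and Lemma~\ref{lem:shape}(2), $(\diam K_t)^2\lesssim h(K_t)$. So $K_t$ is a point or a non-horizontal segment. Order $E$ first by $t$, and within each $K_t$ by the sign of $Z$. This total order is closed in $E\times E$. A nondegenerate compact connected metric space with a closed total order is order-homeomorphic to $[0,1]$. Hence $E$ is an arc satisfying condition (1). A subarc either lies in one $K_t$ or has some $K_I$ in its convex hull, which gives condition (2). This contradicts Lemma~\ref{lem:rigid}.
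\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}
We first turn finite chains into curves.

\begin{lemma}\label{lem:cantor}
For each $\lambda$ there is a $C_\lambda$ with the following property. Let $\alpha>2$ and $0<r\le1$, and let $X\subset\HH$ be an $r$--separated $\lambda$--chain with $\diam X\le1$ and $\#X\ge(C_\lambda/r)^\alpha$. Then $\HH$ contains a $\frac\lambda2$--vertical arc of dimension $\alpha$.
\end{lemma}
\begin{proof}
Suppose that $0\in X$, and let $\rho=(\#X)^{-1/\alpha}\le r/C_\lambda$. The similarities $q\mapsto p\,\delta_\rho(q)$, for $p\in X$, send $\overline B(0,2)$ to the disjoint subballs $\overline B(p,2\rho)$. Their attractor is a Cantor set of dimension $\alpha$. By \eqref{eq:perturb} and self-similarity, it is a $\frac\lambda2$--chain in the lexicographic order when $C_\lambda$ is large. Join its consecutive points by segments. By Lemma~\ref{lem:chains}(2), the result is a $\frac\lambda2$--vertical arc. We have added countably many sets of dimension $2$, so the dimension is still $\alpha$.
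\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $\alpha_*$ be the supremum of the dimensions of connected vertical curves in $\HH$. By \eqref{eq:perturb}, there is a $c_\lambda>0$ such that the balls of radius $c_\lambda r$ around the points of an $r$--separated $\lambda$--chain are ordered. So Proposition~\ref{prop:balls} gives $\alpha_*\le3-\epsilon_0$. All the dimensions exceed $1$ by Theorem~\ref{thm:all}. Every value in $(1,2.51]$ occurs, by Propositions~\ref{prop:helices} and~\ref{prop:loops} and the example of the center. If $2<\alpha<\alpha_*$, then an arc of dimension greater than $\alpha$ contains, after scaling, a chain as in Lemma~\ref{lem:cantor}. So $\alpha$ occurs as well.

It remains to show that $\alpha=\alpha_*$ does not occur. Suppose that it is the dimension of a connected $\lambda$--vertical curve $E$. In the rest of the proof, constants may depend on $\lambda$. By Lemma~\ref{lem:cantor} and the maximality of $\alpha$, if $r\le R$, then
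\begin{equation}\label{eq:regular}
\text{every $r$--separated $\tfrac\lambda2$--chain of diameter at most $R$ has $\lesssim(R/r)^\alpha$ points.}
\end{equation}
On the other hand, for each $r<\frac12$, there is an $r$--separated $\lambda$--chain $X$ with $\diam X\le1$ and $\#X\ge(2r)^{-\alpha}$. Otherwise every $\lambda$--chain of diameter $D$ would be covered by fewer than $(2r)^{-\alpha}$ subchains of diameter at most $2rD$, and iterating would give $\dim_HE<\alpha$. We will spread out the points of $X$ to contradict \eqref{eq:regular}.

Let $c>0$ be a small constant. For small $\eta>0$, let $m=\lfloor c\eta^{-\alpha}\rfloor$, and take $X$ as above with $r=\eta4^{-m}$. For $1\le k\le m$, divide $X$ into blocks of consecutive points, starting a new block whenever the distance to the first point of the current block exceeds $\frac124^{-k}$. By Lemma~\ref{lem:chains}(1) and \eqref{eq:regular}, there are $\lesssim4^{k\alpha}$ blocks. This remains true when we refine each partition by the previous ones, so we may take the partitions to be nested. Level $0$ consists of $X$ itself. For each $1\le k\le m$, delete all points within $\eta4^{-k}$ of the first point of a block of level $k$. By \eqref{eq:regular}, we delete $\lesssim m\eta^\alpha r^{-\alpha}$ points in total. So half of $X$ survives if $c$ is small.

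For a surviving point $p$, let $o_k(p)$ be the first point of its original block of level $k$, and let $o_{m+1}(p)=p$. The increments $g_k=o_{k-1}(p)^{-1}o_k(p)$ satisfy $d(0,g_k)\le4^{1-k}$. Let $t=1+c\eta^2$ and define
\[
\tilde p=\delta_t(g_1)\,\delta_{t^2}(g_2)\cdots\delta_{t^{m+1}}(g_{m+1}).
\]
Let $p<q$ be survivors, and let $k$ be the first index with $o_k(p)\ne o_k(q)$. Then $d(p,q)\gtrsim\eta4^{-k}$. This follows from the separation of $X$ if $k=m+1$, and otherwise from Lemma~\ref{lem:chains}(1), since $p<o_k(q)<q$. The first $k-1$ factors of $\tilde p$ and $\tilde q$ agree. Expanding the others by the group law, and using $\sum_{j\ge0}(t^j-1)4^{-j}\lesssim t-1$, we get
\[
|t^{-2k}N(\tilde p,\tilde q)-N(p,q)|\lesssim(t-1)16^{-k}\lesssim c\,|N(p,q)|.
\]
If $c$ is small, the points $\tilde p$ therefore form a $\frac\lambda2$--chain, and $d(\tilde p,\tilde q)\gtrsim\eta(t/4)^k\gtrsim t^mr$. This chain has diameter $\lesssim1$ and has $\gtrsim r^{-\alpha}$ points, so \eqref{eq:regular} implies $t^m\lesssim1$. But $\log t^m\approx c^2\eta^{2-\alpha}$, which tends to infinity as $\eta\to0$ because $\alpha>2$. This contradiction completes the proof.
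\end{proof}

\subsection{Comparison with previous works}\label{sec:previous}
Kozhevnikov \cite{Ko} used lacunary Fourier series to construct regular fibers with zero or infinite $\cH^2$ measure. Antonelli and Young \cite{AY1} used repeated helical perturbations to change the dimension. The curves of Lemma~\ref{lem:series} are self-similar versions of these two constructions. It is remarked in \cite[Section 5.1]{AY1} that the dimension of a $\lambda$--vertical curve tends to $2$ as $\lambda\to\infty$, with no rate. The sequel \cite{AY2} uses vertical curves in $\HH_n$ to prove the coarea formula. We are not aware of any earlier explicit bounds in terms of $\lambda$, or of a uniform gap below $3$.

Several of our tools are classical. The positivity of $e^{-tN}$ is that of the Bargmann--Fock kernel; see \cite{FH} for related kernels on complex hyperbolic space. Testing against the Hilbert matrix is the standard way to bound triangular truncation from below \cite{KP}. The restriction $\theta\le\min\{\frac{\pi\nu}2,\pi-\frac{\pi\nu}2\}$, where $\nu=2/\alpha$, is the familiar condition for $|t|^\nu e^{i\theta\sgn t}$ to be the exponent of a strictly stable law. The measure on horizontal lines and its relation to perimeter appear in \cite{Mo,CK}. Finally, $\arg N(p,q)$ is, up to sign, the Cartan invariant of $(\infty,p,q)$. Curves whose Cartan invariants are bounded away from $\pm\frac\pi2$, which is the opposite of our situation, are studied in \cite{FGW}.

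\begin{thebibliography}{99}

\bibitem{AY1} G. Antonelli and R. Young, \emph{Vertical curves and vertical fibers in the Heisenberg group}, Trans. Amer. Math. Soc., to appear; arXiv:2411.00232.

\bibitem{AY2} G. Antonelli and R. Young, \emph{Area of H\"older curves and coarea formula on the Heisenberg group}, arXiv:2605.15987.

\bibitem{CK} J. Cheeger and B. Kleiner, \emph{Metric differentiation, monotonicity and maps to $L^1$}, Invent. Math. \textbf{182} (2010), 335--370.

\bibitem{FGW} E. Falbel, A. Guilloux and P. Will, \emph{Slim curves, limit sets and spherical CR uniformisations}, arXiv:2205.08797.

\bibitem{FH} J. Faraut and K. Harzallah, \emph{Distances hilbertiennes invariantes sur un espace homog\`ene}, Ann. Inst. Fourier \textbf{24} (1974), no.~3, 171--217.

\bibitem{Ko} A. Kozhevnikov, \emph{Propri\'et\'es m\'etriques des ensembles de niveau des applications diff\'erentiables sur les groupes de Carnot}, Ph.D. thesis, Universit\'e Paris-Sud, 2015.

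\bibitem{KP} S. Kwapie\'n and A. Pe\l czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{Mo} F. Montefalcone, \emph{Some relations among volume, intrinsic perimeter and one-dimensional restrictions of BV functions in Carnot groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 79--128.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{NY} A. Naor and R. Young, \emph{Vertical perimeter versus horizontal perimeter}, Ann. of Math. (2) \textbf{188} (2018), 171--279.

\bibitem{Y} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
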